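\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\VV}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{He}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{The sharp range of Gaussian asymptotics\\ for marginals of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For most marginals of an isotropic log-concave measure on $\RR^n$, the density
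and the tail at $t$ equal their Gaussian counterparts up to a factor
$\exp O((1+t^4)/n)$, for all $0\le t\le c\sqrt{n/\log n}$. Both the error and
the range are optimal. In particular, the ratios tend to $1$ for $t=o(n^{1/4})$.

Without log-concavity, concentration of the Euclidean norm and exponential
moments give Gaussian tail asymptotics for most marginals of an even measure, in
the whole range that Sodin obtained for the average marginal.
\end{abstract}

\section{Introduction}

Consider a random vector $X$ in $\RR^n$, $n\ge2$, with law $\mu$. A direction
$\xi\in S^{n-1}$ defines the marginal $X^\xi=\la X,\xi\ra$, with distribution
function $F^\xi$ and density $f^\xi$ (if there is one). We write $\sigma$ for the
uniform probability measure on $S^{n-1}$, and $\Phi$, $\phi$ for the standard
Gaussian distribution function and density.

How far into the tail does a typical marginal stay Gaussian? The natural
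quantity to look at is the relative error
\[
\Delta^\xi(t)=\max\left\{\left|\log\frac{1-F^\xi(t)}{1-\Phi(t)}\right|,\
\left|\log\frac{f^\xi(t)}{\phi(t)}\right|\right\},\qquad t\ge0 .
\]
Negative values of $t$ are covered by passing to $-\xi$.

Sodin \cite{S}, continuing the work of Anttila, Ball and Perissinaki \cite{ABP},
studied this question under two assumptions:
\begin{align}
\PP\left\{\left|\frac{|X|}{\sqrt n}-1\right|\ge u\right\}
 &\le K\exp(-\kappa n^\alpha u^\beta), &&0\le u\le1, \label{conc}\\
\PP\{|X^\xi|\ge u\}&\le K\exp(-\kappa u), &&u\ge0,\ \xi\in S^{n-1}. \label{psi}
\end{align}
Put
\begin{equation}\label{R}
R=n^{\min(\gamma,1/4)},\qquad \gamma=\frac{\alpha}{2\max(\beta,1)} .
\end{equation}
He deduced from (\ref{conc}) that the average marginal
$F^{\rm av}=\int F^\xi d\sigma$ has Gaussian asymptotics for $t=o(R)$. For even
measures satisfying (\ref{psi}) he then showed that a relative error $\epsilon$
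for $1-F^{\rm av}$ on $[0,T]$ gives a relative error $10\epsilon$ for $1-F^\xi$,
outside a set of directions of measure
\begin{equation}\label{sodin}
CT^8n^{-1}\epsilon^{-4}\exp(-cn\epsilon^2T^{-6}) .
\end{equation}
His version for densities has $\epsilon^4$ in the exponent. Individual marginals
are thus reached up to about $(n/\log n)^{1/6}$ at best.

The main examples are the \emph{log-concave} measures, which have a density
$e^{-V}$ with $V$ convex; uniform measures on convex bodies are among them. We
take them \emph{isotropic}, that is, centred with identity covariance. They
satisfy (\ref{psi}) by Borell's lemma. Klartag \cite{K1,K2} proved the central
limit theorem for this class, and Eldan and Klartag \cite{EK} obtained a relative
error $Cn^{-c}$ for the density when $t\le n^c$. In the Kolmogorov metric,
Bobkov, Chistyakov and G\"otze \cite{BCG1,BCG2} obtained the rate $(\log n)/n$
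from a Poincar\'e inequality, and Klartag \cite{K3} has recently reached the
optimal rate $1/n$; see Hu \cite{H} for the average marginal. An absolute error
$1/n$ carries no information on $\Delta^\xi(t)$ beyond $t=\sqrt{2\log n}$.
Further out there are subgaussian estimates, which lose a constant or a
logarithm in the exponent; see Paouris \cite{P}, E.~Milman \cite{M}, and Letwin
and Mikulincer \cite{LM}.

The Kannan--Lov\'asz--Simonovits conjecture has now been proved. We quote it from
Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, who build on a criterion of
Song and Zhang; see also \cite{BaK}.

\begin{thm*}[KLS inequality]
If $\nu$ is a log-concave probability measure on $\RR^n$ with covariance matrix
$A$, then $\VV_\nu f\le C\|A\|_\op\int|\nabla f|^2d\nu$ for all locally Lipschitz
$f\in L^2(\nu)$, where $C$ is a universal constant.
\end{thm*}

A Poincar\'e inequality implies exponential concentration, so isotropic
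log-concave measures satisfy (\ref{conc}) with $\alpha=1/2$, $\beta=1$,
$R=n^{1/4}$. Even with this input, (\ref{sodin}) stops at the exponent $1/6$. Our
main result is an estimate of Cram\'er type that holds almost up to $\sqrt n$.
Denote $m_3(\xi)=\EE(X^\xi)^3$.

\begin{thm}\label{main}
Let $\mu$ be isotropic and log-concave. For all $\xi$ outside a set of measure
$Cn^{-10}$,
\begin{equation}\label{maineq}
\Delta^\xi(t)\le C\left(\frac{1+t^4}{n}+|m_3(\xi)|\,(1+t^3)\right)
\qquad\text{for all } 0\le t\le c\sqrt{\frac n{\log n}} .
\end{equation}
Moreover, $\int m_3^2\,d\sigma\le C/n^2$. The constants $c,C>0$ are universal.
\end{thm}

For even measures $m_3$ vanishes. In general we have the following.

\begin{cor}\label{cor}
For every $u\ge1$, and all $\xi$ outside a set of measure
$C\exp(-cu^{2/3})+Cn^{-10}$,
\[
\Delta^\xi(t)\le Cu\,\frac{1+t^4}{n}\qquad\text{for all } 0\le t\le c\sqrt{n/\log n}.
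\]
In particular, most marginals have Gaussian asymptotics for $t=o(n^{1/4})$.
\end{cor}

\begin{proof}
By (\ref{hyper}) below, $\|m_3\|_{L^q(\sigma)}\le Cq^{3/2}/n$ for $q\ge2$. Markov's
inequality gives $\sigma\{|m_3|>u/n\}\le C\exp(-cu^{2/3})$.
\end{proof}

The corollary contains the rate $1/n$ in the Kolmogorov metric for most
directions, and gives it in total variation as well. The error $(1+t^4)/n$ is
attained by the Euclidean ball. For a product of exponential measures,
(\ref{maineq}) fails in most directions at $t=6\sqrt{n/\log n}$.

On shorter intervals the exceptional set is much smaller: the power $T^{-6}$ in
(\ref{sodin}) can be replaced by $T^{-2}$, for tails and densities alike.

\begin{thm}\label{exc}
Let $\mu$ be isotropic and log-concave. If $T\ge1$ and $CT^4/n\le\epsilon\le1$, then
\[
\sigma\Big\{\xi:\ \sup_{0\le t\le T}\Delta^\xi(t)>\epsilon\Big\}
\le C\exp(-cn\epsilon^2T^{-2}).
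\]
\end{thm}

The power of $T$ is optimal; we make no such claim for the power of $\epsilon$.

Finally, under the original assumptions of \cite{S}, individual marginals are
Gaussian as far as the average one was shown to be. This result uses neither
log-concavity nor the KLS inequality.

\begin{thm}\label{gen}
Let $\mu$ be an even probability measure satisfying (\ref{conc}) and (\ref{psi}),
and let $R$ be as in (\ref{R}). For $T\ge1$ and $0<\epsilon\le1$,
\[
\sigma\left\{\xi:\ \sup_{0\le t\le T}\left|\frac{1-F^\xi(t)}{1-\Phi(t)}-1\right|>\epsilon\right\}
\le C\exp(-c\,\epsilon R^2T^{-2}).
\]
If $\mu$ is isotropic, $\epsilon$ may be replaced by $\sqrt\epsilon$ on the right.
The constants depend only on $K,\kappa,\alpha,\beta$.
\end{thm}

The gain here is in the range of $T$; for small $T$ the bound (\ref{sodin}) may be
the better of the two.

Theorem \ref{gen} is proved in Section \ref{S:conc}, by bounding the Laplace
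transform in a complex disc of radius $cR$. In Section \ref{S:lc} we prove Theorem
\ref{main}; beyond $n^{1/4}$ this takes a different argument, combining optimal
transport with stochastic localisation. Theorem \ref{exc} is proved in Section
\ref{S:exc}, and the claims of optimality in Section \ref{S:ex}. Several technical
lemmata are proved in Appendix \ref{S:app}.

The values of $c,C$ change from line to line. We always assume that $n$ and $R$
exceed a large constant, since otherwise the bounds on exceptional sets are
trivial. Borell's lemma and other standard facts on log-concave measures can be
found in \cite{BGVV}.

\section{Concentrated measures}\label{S:conc}

In this section $\mu$ satisfies (\ref{conc}) and (\ref{psi}), but need not be even.
The idea is to divide the Laplace transform of $X^\xi$ by the Gaussian one, and to
show that the quotient is bounded in a disc of radius $cR$. Cauchy's estimates
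then supply the rate, and a shift of contour turns it into a relative error.
Averages over directions are computed with an independent copy $X'$ of $X$, as in
\cite{BCG1}.

Let $\chi(x)=\min\{1,(3-|x|/\sqrt n)_+\}$. Extend $\la\cdot,\cdot\ra$ bilinearly to
$\mathbb C^n$ and set
\[
L(y)=\EE\,\chi(X)e^{\la y,X\ra},\qquad
g(y)=L(y)\,e^{-\la y,y\ra/2}=\sum_{k\ge0}p_k(y),
\]
where $p_k$ is a homogeneous polynomial of degree $k$. Put
\[
U=\frac{|X|^2}n-1,\qquad U'=\frac{|X'|^2}n-1,\qquad Y=\frac{\la X,X'\ra}n .
\]
The right side of (\ref{conc}) is at most $Ce^{-cR^2u}$: use $u^\beta\ge u$ if
$\beta\le1$, and $n^\alpha u^\beta\ge n^{\alpha/\beta}u-1$ if $\beta>1$. When
$|X|,|X'|\le3\sqrt n$ we have $|U|\le8\min\{1,||X|/\sqrt n-1|\}$ and
$R^2|Y|\le3|\la X,X'/|X'|\ra|$. By (\ref{psi}) and H\"older's inequality we can
therefore fix a small $c_0>0$ such that
\begin{equation}\label{M}
M=\mathbf 1_{\{|X|,|X'|\le3\sqrt n\}}\exp\big(c_0^2R^2(|U|+|U'|+|Y|)\big)
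\quad\text{satisfies}\quad\EE M^3\le C .
\end{equation}

A homogeneous polynomial $p$ of degree $k$ satisfies
\begin{equation}\label{hyper}
\|p\|_{L^q(\sigma)}\le q^{k/2}\|p\|_{L^2(\sigma)},\qquad q\ge2 .
\end{equation}
Indeed, this holds for a standard Gaussian vector $G$ by hypercontractivity
\cite[Chapter 5]{J}, and it passes to the sphere because
$\||G|^k\|_q\ge\||G|^k\|_2$. We write $W=G/\sqrt n$.

\begin{prop}\label{disc}
For $1\le\varrho\le c_0R/3$ and $u>0$,
\[
\sigma\Big\{\xi:\ \max_{|z|\le\varrho}|g(z\xi)|>Ce^u\Big\}\le\exp(-cuR^2/\varrho^2).
\]
\end{prop}

\begin{proof}
Let $|z|\le c_0R$ and $\varsigma=1+(z^2+\bar z^2)/n$. Gaussian integration gives
\begin{equation}\label{second}
\EE|g(zW)|^2=\varsigma^{-n/2}e^{n(\varsigma-1)/2\varsigma}\;
\EE\,\chi(X)\chi(X')\exp\frac{z^2U+\bar z^2U'+2|z|^2Y}{2\varsigma}.
\end{equation}
Since $|z|^4\le n$, the factor in front is
$\exp(-(z^2+\bar z^2)^2/4n+O(n^{-1/2}))$. By (\ref{M}), $\EE|g(zW)|^2\le C$. Average
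over $|z|=c_0R$. Parseval's identity and $\EE|W|^{2k}\ge1$ yield
\begin{equation}\label{coef}
\|p_k\|_{L^2(\sigma)}\le C(c_0R)^{-k}.
\end{equation}
Take $q=(c_0R/2\varrho)^2\ge2$. By (\ref{hyper}), the $L^q(\sigma)$ norm of
$\sum_k|p_k|\varrho^k$ is at most $C\sum_k2^{-k}$. Apply Markov's inequality.
\end{proof}

Next we treat the high frequencies. Put $\eta=R^{-11}$.

\begin{lemma}\label{high}
For all $\xi$ outside a set of measure $Ce^{-cR^2}$,
\begin{equation}\label{higheq}
\int_{|\lambda|\ge r}|L(i\lambda\xi)|\,e^{-\eta^2\lambda^2/2}\,d\lambda\le Ce^{-cr^2},
\qquad 1\le r\le R .
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition \ref{disc} with $\varrho=1,2,4,\dots$ and $u=\varrho^2/16$. Outside a
set of measure $Ce^{-cR^2}$ we get $|L(i\lambda\xi)|\le Ce^{-\lambda^2/4}$ for
$1\le|\lambda|\le c_0R/6$. It remains to bound the integral $I(\xi)$ over
$|\lambda|\ge c_0R/6$. If $|X-X'|^2<n$ then $|U|+|U'|+|Y|\ge1/2$, so by (\ref{M})
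\[
\EE|L(i\lambda W)|^2=\EE\,\chi(X)\chi(X')e^{-\lambda^2|X-X'|^2/2n}
\le e^{-\lambda^2/2}+Ce^{-cR^2}.
\]
The event $1\le|W|\le2$ has probability at least $c$ and is independent of
$W/|W|$. On this event
\[
I(W/|W|)\le2\int_{|\lambda|\ge c_0R/12}|L(i\lambda W)|\,e^{-\eta^2\lambda^2/2}\,d\lambda .
\]
Hence $\int I\,d\sigma\le C\eta^{-1}e^{-cR^2}$, and Markov's inequality applies.
\end{proof}

Let $\He_k$ be the Hermite polynomials, $\He_k\phi=(-1)^k\phi^{(k)}$.

\begin{prop}\label{inv}
Suppose that $\xi$ satisfies (\ref{higheq}), and that $|g(z\xi)|\le C$ for
$|z|\le4r$, where $r\le R$ exceeds a large constant. Put
\[
b_k=\frac{\EE\He_k(X^\xi)}{k!},\qquad
\cR(t)=\frac{(1+|t|)^4}{r^4}+\sum_{k=1}^3|b_k|(1+|t|)^k .
\]
Then $|b_k|\le Cr^{-k}$ for $k\le3$, and
\[
\left|\frac{1-F^\xi(t)}{1-\Phi(t)}-1\right|\le C\cR(t),\qquad0\le t\le cr .
\]
If $\mu$ is log-concave, $|f^\xi(t)/\phi(t)-1|$ obeys the same bound.
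\end{prop}

\begin{proof}
We have $p_k(\xi)=\EE\chi(X)\He_k(X^\xi)/k!$ and $\PP\{\chi(X)\ne1\}\le Ce^{-cR^2}$. So
$|p_k(\xi)-b_k|\le Ce^{-cR^2}$ for $k\le3$, by (\ref{psi}) and the Cauchy--Schwarz
inequality. Cauchy's estimates $|p_k(\xi)|\le C(4r)^{-k}$ now give the bound on
$b_k$, and show that
\[
q(z)=g(z\xi)e^{\eta^2z^2/2}-\sum_{k=0}^3b_kz^k\quad\text{satisfies}\quad
|q(z)|\le C\,\frac{1+|z|^4}{r^4},\quad|z|\le2r .
\]
Let $f_\eta(t)=\EE\chi(X)\eta^{-1}\phi((t-X^\xi)/\eta)$. By Fourier inversion,
\[
f_\eta(t)-\phi(t)\sum_{k=0}^3b_k\He_k(t)=\frac1{2\pi i}\int_{i\RR}q(z)e^{z^2/2-tz}\,dz .
\]
The part $|z|\ge r$ contributes $O(e^{-cr^2})$ by (\ref{higheq}). For $|t|\le r$,
replace the remaining segment by the polygonal path through $-ir$, $t-ir$, $t+ir$,
$ir$. On its horizontal sides $|e^{z^2/2-tz}|\le e^{-r^2/2}$. At $z=t+i\lambda$ we
have $e^{z^2/2-tz}=e^{-t^2/2-\lambda^2/2}$. Consequently, for a small $c_1>0$,
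\begin{equation}\label{smooth}
f_\eta(t)=\phi(t)\big(1+O(\cR(t))\big),\qquad|t|\le t_1:=c_1r .
\end{equation}
Also $\int_{t_1}^\infty f_\eta\le e^{-t_1^2}L(t_1\xi)e^{\eta^2t_1^2/2}\le Ce^{-t_1^2/2}$.

To remove the smoothing, let $I$ be an interval, and let $I^+$, $I^-$ be obtained
by moving its ends outwards and inwards by $\eta R=R^{-10}$. Then
\begin{equation}\label{sandwich}
\int_{I^-}f_\eta-Ce^{-cR^2}\le\PP\{X^\xi\in I\}\le\int_{I^+}f_\eta+Ce^{-cR^2}.
\end{equation}
Take for $I$ the half-line from $t$, and integrate (\ref{smooth}). This proves the
claim on $1-F^\xi$: for $t\le cr$ with $c$ small, all additive errors are at most
$Cr^{-4}(1-\Phi(t))$.

For the density we use log-concavity, in the spirit of \cite{EK}. Note that
$\cR(t)$ is as small as we like if $c$ is small and $r$ is large. Let $\ell=R^{-5}$.
By (\ref{smooth}) and (\ref{sandwich}), the average of $f^\xi$ over any interval of
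length $\ell$ in $[t-4\ell,t+4\ell]$ is $\phi(t)(1+O(\cR(t)))>0$. So $f^\xi$ is
continuous on $[t-3\ell,t+3\ell]$, and takes values of this form at some points
$x_0\in[t-\ell,t]$, $x_1\in[t,t+\ell]$, $x_2\in[t+2\ell,t+3\ell]$. The concave
function $\psi=\log f^\xi$ satisfies
\[
\min\{\psi(x_0),\psi(x_1)\}\le\psi(t)\le\psi(x_1)+|\psi(x_1)-\psi(x_2)|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $r=C_1T\epsilon^{-1/2}$ with $C_1$ large. If $4r>c_0R/3$ there is nothing to
prove. Otherwise Proposition \ref{disc} and Lemma \ref{high} show that Proposition
\ref{inv} applies outside a set of measure $C\exp(-cR^2/r^2)$. Since $b_1=b_3=0$,
the error on $[0,T]$ is at most $CT^2/r^2\le\epsilon$. In the isotropic case also
$b_2=0$. The error is then at most $CT^4/r^4$, and we take
$r=C_1T\epsilon^{-1/4}$.
\end{proof}

\section{Log-concave measures}\label{S:lc}

From now on $\mu=e^{-V}dx$ is isotropic and log-concave, and $R=n^{1/4}$.

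We may assume that $\mu$ is \emph{regular}: $V$ is smooth, and $\nabla^2V$ lies
between two positive multiples of the identity $I$. Indeed, $\mu$ is a weak limit,
with convergence of moments, of regular isotropic measures
\cite[Section 2]{BKL}. The marginal distribution functions converge, and so do the
log-concave marginal densities in the interior of the limiting support. So the
inequalities in Theorems \ref{main} and \ref{exc} pass to the limit on the upper
limit of the sets of good directions.

Let $\nu$ be a regular log-concave probability measure with barycentre $a$ and
covariance at most $2I$. Define matrices $H_i$ and a vector $v$ by
\[
H_i=\int(x_i-a_i)\,(x-a)\otimes(x-a)\,d\nu,\qquad v_i=\tr H_i .
\]
By the KLS inequality, $\VV_\nu\la N(x-a),x-a\ra\le C\|N\|_\HS^2$ for every matrix
$N$. Hence $\la\sum u_iH_i,N\ra\le C|u|\|N\|_\HS$ for $u\in\RR^n$. As the tensor of
third moments is symmetric, we obtain
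\begin{equation}\label{third}
\Big\|\sum u_iH_i\Big\|_\HS\le C|u|,\qquad\sum H_i^2\le CI,\qquad|v|\le C\sqrt n .
\end{equation}
For $\nu=\mu$ this proves the last assertion of Theorem \ref{main} (compare
\cite{K3}):
\[
\int m_3^2\,d\sigma
=\frac{\EE\big[6\la X,X'\ra^3+9|X|^2|X'|^2\la X,X'\ra\big]}{n(n+2)(n+4)}
=\frac{6\sum\|H_i\|_\HS^2+9|v|^2}{n(n+2)(n+4)}\le\frac C{n^2}.
\]

We shall use twice a truncated form of the Stein kernel of Courtade, Fathi and
Pananjady \cite{CFP}. The proof is in the appendix.

\begin{lemma}\label{stein}
For $\nu$ as above there are a matrix field $\tau$ and a vector field $\zeta$ with
\[
\|\tau(x)\|_\op\le C\log n,\quad\int\|\tau\|_\HS^2\,d\nu\le Cn,\quad
\int\zeta\,d\nu=0,\quad\int|\zeta|^2d\nu\le n^{-2},
\]
such that every Lipschitz map $S:\RR^n\to\RR^n$, with Jacobian matrix $\nabla S$,
satisfies
\[
\int\la x-a,S\ra\,d\nu=\int\la\tau,\nabla S\ra\,d\nu+\int\la\zeta,S\ra\,d\nu .
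\]
\end{lemma}

\subsection{Moderate deviations}

In a disc of radius $cR$, Proposition \ref{disc} only gives an exceptional set of
constant measure. The next lemma, also proved in the appendix, improves this.

\begin{lemma}\label{var}
For $|z|\le c_0R$ we have $\EE|g(zW)-\EE g(zW)|^2\le Cn^{-1/3}$.
\end{lemma}

\begin{proof}[Proof of (\ref{maineq}) for $t\le c_2n^{1/4}$]
Let $\bar p_k=\int p_k\,d\sigma$. Conditioning on $|W|$ shows that
$\VV p_k(W)\ge\VV_\sigma p_k$. So Lemma \ref{var} and Parseval's identity give
\[
\|p_k-\bar p_k\|_{L^2(\sigma)}\le Cn^{-1/6}(c_0R)^{-k}.
\]
On the sphere $p_k-\bar p_k$ agrees with a homogeneous polynomial of degree $k$,
since $\bar p_k=0$ for odd $k$. By (\ref{hyper}), the $L^{100}(\sigma)$ norm of
$\sum|p_k-\bar p_k|(c_0R/20)^k$ is at most $Cn^{-1/6}$. The numbers $\bar p_k$ are
bounded by (\ref{coef}). Hence, outside a set of measure $Cn^{-10}$, we have
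$|g(z\xi)|\le C$ for $|z|\le c_0R/20$.

Now apply Lemma \ref{high} and Proposition \ref{inv} with $r=c_0R/80$. Here
$b_1=b_2=0$ and $b_3=m_3(\xi)/6$. If $c_2$ is small, the resulting bound $C\cR(t)$ is
at most $1/2$ for $t\le c_2n^{1/4}$, and we may take logarithms.
\end{proof}

\subsection{Large deviations}

Denote $\Lambda(y)=\log\EE e^{\la y,X\ra}$ and
$d\mu^y=e^{\la y,x\ra-\Lambda(y)}d\mu$. The function $\Lambda$ is convex and
non-negative, vanishes at $0$, and is at most $C$ on a ball of radius $c$. Write
$D(\cdot|\cdot)$ for relative entropy. A measure $\nu$ with barycentre $a$ satisfies
\begin{equation}\label{gibbs}
0\le D(\nu|\mu^y)=\Lambda(y)-\la y,a\ra+D(\nu|\mu).
\end{equation}
Our aim is the following proposition. Its second part is needed only for Theorem
\ref{exc}.

\begin{prop}\label{lap}
For all $\xi$ outside a set of measure $Cn^{-10}$:
\begin{enumerate}
\item[(i)] $|\Lambda(t\xi)-t^2/2|\le Ct^2(t^2+\log n)/n$ for
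$1\le t\le c\sqrt{n/\log n}$;
\item[(ii)] $\Lambda(t\xi+h)\le t^2/2+C$ for $0\le t\le cn^{1/4}$ and all $h\perp\xi$
with $|h|\le c$.
\end{enumerate}
\end{prop}

Beyond $t=n^{1/4}$ the second moment computation is of no use, and we proceed as
follows. Stochastic localisation provides random measures $\nu$ whose barycentre
and entropy are known precisely. By (\ref{gibbs}), each of them bounds $\Lambda$
from below. A transport argument shows that the bound is almost an equality at one
particular point. This point is not a Gaussian vector, but it dominates one in the
convex order, with a relative loss of only $O(t^2/n)$.

We begin with the transport step. It is based on the above-tangent inequality for
entropy with its remainder term; see Cordero-Erausquin \cite{CE}.

\begin{lemma}\label{transport}
Let $0<s\le c/\log n$, and let $\nu$ be the probability measure proportional to
$e^{\la\theta,x\ra-s|x|^2/2}d\mu$. Suppose that its covariance is at most $2I$. Let
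$a$ be its barycentre, and put $w=\theta-sa$. Then
\[
(1+s)\,\Lambda\Big(\frac w{1+s}\Big)\le\la w,a\ra-D(\nu|\mu)+Cs^2n+s .
\]
\end{lemma}

\begin{proof}
Let $\rho=\mu^{w/(1+s)}$, with barycentre $b$. The left side equals
$\la w,b\ra-(1+s)D(\rho|\mu)$. Let $S$ be the Brenier map from $\nu$ to $\rho$. Both
measures are regular, so by Caffarelli's theorems \cite{C1,C2} the map $S$ is smooth
and bi-Lipschitz, with $\nabla S$ symmetric and positive definite. A change of
variables and the convexity of $V$ give
\begin{align*}
D(\rho|\mu)-D(\nu|\mu)&=\int\big[V(S)-V-\log\det\nabla S\big]d\nu\\
&\ge\int\big[\la\nabla V,S-x\ra-\log\det\nabla S\big]d\nu .
\end{align*}
If $\nu=e^{-V_\nu}dx$, then $\nabla V=\nabla V_\nu+w-s(x-a)$. Integrate the first
term by parts, and apply Lemma \ref{stein} to the last. With $N$ the symmetric part
of $s\tau$, we obtain
\begin{multline}\label{above}
D(\rho|\mu)-D(\nu|\mu)\ge\la w,b-a\ra-s\int\la\zeta,S-x\ra\,d\nu\\
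+\int\big[\la I-N,\nabla S-I\ra-\log\det\nabla S\big]d\nu .
\end{multline}
Since $s\le c/\log n$, we have $\|N\|_\op\le1/2$. As a function of $\nabla S$, the
last integrand is minimal at $(I-N)^{-1}$, where it equals
\[
\tr N+\log\det(I-N)\ge-\|N\|_\HS^2 .
\]
So the last integral is at least $-Cs^2n$.

Since $\int e^{c|x|/\sqrt n}d\mu\le C$, the entropy inequality gives
$\int|x|\,d\rho\le C\sqrt n\,(1+D(\rho|\mu))$. By Borell's lemma the same bound holds
for $(\int|x|^2d\rho)^{1/2}=\|S\|_{L^2(\nu)}$. As $\zeta$ has mean zero,
\[
\left|\int\la\zeta,S-x\ra\,d\nu\right|\le\frac{\|S\|_{L^2(\nu)}+\sqrt{2n}}n\le1+D(\rho|\mu).
\]
Insert these two estimates in (\ref{above}) and rearrange.
\end{proof}

Now recall Eldan's stochastic localisation \cite{E}, in the form of Lee and Vempala
\cite{LV}; see \cite{KL} for an exposition. Let $B_r$ be a standard Brownian motion
in $\RR^n$. The probability measures $\mu_r$ are proportional to
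$e^{\la\theta_r,x\ra-r|x|^2/2}d\mu$, where $\theta_0=0$, $d\theta_r=a_r\,dr+dB_r$, and
$a_r$ is the barycentre of $\mu_r$. The density $\pi_r=d\mu_r/d\mu$ and the
covariance $A_r$ satisfy
\[
d\pi_r(x)=\pi_r(x)\la x-a_r,dB_r\ra,\qquad da_r=A_r\,dB_r,\qquad
dA_r=\sum_iH_i\,dB_{r,i}-A_r^2\,dr .
\]
Here $H_i$, and $v$ below, refer to $\mu_r$. Put
\[
w_r=\theta_r-ra_r,\qquad Q_r=D(\mu_r|\mu)-|a_r|^2/2 .
\]
The covariance of $x$ and $\log\pi_r(x)$ under $\mu_r$ is $A_rw_r-rv/2$. It\^o's
formula for $\pi_r\log\pi_r$ thus gives
$dD(\mu_r|\mu)=\la A_rw_r-rv/2,dB_r\ra+\frac12\tr A_r\,dr$. Therefore
\begin{equation}\label{ito}
\begin{aligned}
dw_r&=(I-rA_r)\,dB_r,\\
dQ_r&=\la A_r(w_r-a_r)-rv/2,\,dB_r\ra+\tfrac12\tr(A_r-A_r^2)\,dr .
\end{aligned}
\end{equation}

Fix $1/n\le s\le c/\log n$, and set
\[
\cE=s(sn+\log n).
\]
Call an event \emph{likely} if its probability is at least $1-Cn^{-100}$. We need
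two standard martingale estimates, proved in the appendix.

\begin{lemma}\label{mart}
Let $r_*\le s$ be a stopping time, and let $N_r=\int_0^r\Sigma\,dB$ take values in a
Euclidean space.
\begin{enumerate}
\item[(a)] If $\|\Sigma\|_\op^2\le x$ and $\|\Sigma\|_\HS^2\le y$ up to time $r_*$, it
is likely that $|N_r|^2\le Cs(y+x\log n)$ for all $r\le r_*$.
\item[(b)] If $dN_r=\sum H_i\,dB_{r,i}$ with symmetric matrices $H_i$, and
$\sum H_i^2\le CI$ up to time $r_*$, it is likely that $N_r<I$ for all $r\le r_*$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{local}
It is likely that $A_r<2I$ for all $r\le s$, and that
\[
|a_s-B_s|^2+|w_s-B_s|^2+|Q_s|\le C\cE .
\]
\end{lemma}

\begin{proof}
Let $r_*$ be the first time at which $\|A_r\|_\op=2$, or $s$ if that is earlier. Up
to this time (\ref{third}) applies. Let $N_r=\int_0^r\sum H_i\,dB_i$. Since
$A_r\le I+N_r$, Lemma \ref{mart}(b) gives the first claim.

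We now use Lemma \ref{mart}(a) repeatedly, each time stopping as soon as one of the
bounds already obtained fails. For $N_r$ take $(x,y)=(C,Cn)$, and for $\tr N_r$ take
$x=y=Cn$. Adding the drift $-\int A_r^2\,dr$, we get
\[
\|A_r-I\|_\HS^2\le Csn,\qquad|\tr(A_r-I)|\le C\sqrt{sn\log n}+4sn\le C\cE/s .
\]
Hence $|\tr(A_r-A_r^2)|\le C\cE/s$. For $a_r-B_r=\int(A-I)\,dB$ take $(x,y)=(1,Csn)$,
and for $B_r-w_r=\int rA\,dB$ take $(x,y)=(4s^2,4s^2n)$. Both have squared norm at
most $C\cE$. Finally, for the martingale part of $Q_r$ in (\ref{ito}) we may take
$x=y=C\cE$. It is therefore bounded by $C\sqrt{s\cE\log n}\le C\cE$. The drift of
$Q_r$ also contributes at most $C\cE$.
\end{proof}

The next lemma passes from $w_s$ to a uniformly distributed direction. It uses
Maurey's device of extracting a Brownian motion from a martingale. This was applied
to stochastic localisation by Eldan and Lehec \cite{EL}; for related comparisons,
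and their application to mean width, see \cite{BiK,Bi}.

\begin{lemma}\label{transfer}
Let $\Psi:\RR^n\to[0,\infty)$ be convex, with $\Psi(x)\le C$ for $|x|\le c$. Let
$\cE\le E\le n$, and suppose it is likely that
\begin{equation}\label{hyp}
\Psi\Big(\frac{w_s}{1+s}\Big)\le\frac{|w_s|^2}2+CE .
\end{equation}
Put $t=\sqrt{sn}\,(1-2s)/(1+s)^2$. Then $\Psi(t\xi)\le t^2/2+C'E$ for all $\xi$ outside
a set of measure $C'n^{-40}$.
\end{lemma}

\begin{proof}
With $r_*$ as in the last proof, let $\Gamma_r=I-rA_r$ for $r\le r_*$, and
$\Gamma_r=I$ afterwards. Then $\vartheta I\le\Gamma_r\le I$, where $\vartheta=1-2s$. It
is likely that $\bar w=\int_0^s\Gamma\,dB$ equals $w_s$. Take an independent Brownian
motion $B'$, and define processes starting at $0$ by
\[
d\tilde B=\vartheta\Gamma^{-1}dB+(I-\vartheta^2\Gamma^{-2})^{1/2}dB',\qquad
dZ=\Gamma\,dB-\vartheta\,d\tilde B .
\]
By L\'evy's characterisation, $\tilde B$ is a standard Brownian motion. Its
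covariation with $Z$ vanishes. Every bounded function of $\tilde B_s$ is a constant
plus a stochastic integral against $\tilde B$. Hence, with $y=\vartheta\tilde B_s$,
\[
\bar w=y+Z_s,\qquad\EE[Z_s\,|\,y]=0 .
\]
The matrix quadratic variation of $Z$ grows at the rate
$\Gamma^2-\vartheta^2I\le4sI$. By Lemma \ref{mart}(a), it is likely that
$|Z_s|^2\le Cs^2n$.

To control the unlikely event, replace $\Psi$ by the convex function
\[
\tilde\Psi(x)=\min_h\left\{\Psi\Big(\frac{x-h}{1+s}\Big)+n^3|h|\right\}\le C+n^3|x| .
\]
By (\ref{hyp}) there is a likely event $\Omega$ such that, always,
\[
\tilde\Psi(\bar w)\le\frac{|y|^2}2+\la y,Z_s\ra+CE+\Xi,\qquad
\Xi=\mathbf 1_{\Omega^c}\big(C+n^3|\bar w|+|y||Z_s|\big).
\]
By the Cauchy--Schwarz inequality, $\EE\,\Xi\le Cn^{-46}$. Take conditional
expectations given $y$, and use the inequalities of Jensen and Markov. Since
$E\ge1/n$,
\begin{equation}\label{jensen}
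\tilde\Psi(y)\le|y|^2/2+CE\qquad\text{with probability at least }1-Cn^{-45}.
\end{equation}

Write $y=\vartheta\sqrt s\,G$ and $\xi=G/|G|$. The event $n\le|G|^2\le n+1$ is
independent of $\xi$ and has probability at least $c/\sqrt n$. It is thus enough to
bound $\Psi(t\xi)$ when this event and (\ref{jensen}) both hold. In that case
$|y|^2\le t^2+C\cE$, and the minimiser $h$ at $x=y$ satisfies $|h|\le Cn^{-2}$, so
that $|h|/s\le C/n$. With $\lambda=\sqrt n/|G|\in[1-1/n,1]$ we have the convex
combination
\[
t\xi=\frac\lambda{1+s}\cdot\frac{y-h}{1+s}
+\frac{\lambda s}{1+s}\cdot\frac h{s(1+s)}+(1-\lambda)\cdot0 .
\]
Therefore $\Psi(t\xi)\le\tilde\Psi(y)+Cs+C/n\le t^2/2+C'E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lap}]
First fix $t\ge1$ in the relevant range. We prove each bound outside a set of
measure $Cn^{-40}$.

For the lower bound in (i), take $s=t^2/n$. By (\ref{gibbs}) and Lemma \ref{local},
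it is likely that
\[
\Lambda(B_s)\ge\la B_s,a_s\ra-D(\mu_s|\mu)
=\frac{|B_s|^2}2-\frac{|a_s-B_s|^2}2-Q_s\ge\frac{|B_s|^2}2-C\cE .
\]
Condition on $s(n-1)\le|B_s|^2\le sn$, which has probability at least $c/\sqrt n$,
and use that $\Lambda$ is non-decreasing along rays.

For the upper bounds, choose $s\in[t^2/n,2t^2/n]$ related to $t$ as in Lemma
\ref{transfer}, and put $w'=w_s/(1+s)$. By Lemmata \ref{transport} and \ref{local},
it is likely that
\begin{equation}\label{upper}
\Lambda(w')\le\la w_s,a_s\ra-|a_s|^2/2-Q_s+C\cE\le|w_s|^2/2+C\cE .
\end{equation}
Lemma \ref{transfer}, with $\Psi=\Lambda$ and $E=\cE$, gives the upper bound in (i).

In (ii) we have $t\le cn^{1/4}$, so $\cE$ is as small a constant as we like. It is
likely that $|B_s|^2\le2sn$, and hence that $D(\mu_s|\mu)\le Csn$ and
$|a_s-w'|\le C$. Then (\ref{gibbs}) and Lemma \ref{transport} give
\[
D(\mu_s|\mu^{w'})\le sD(\mu_s|\mu)+C\cE\le C\cE .
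\]
For any unit vector $e$, the slab $|\la x-a_s,e\ra|\le3$ has $\mu_s$-measure at least
$7/9$. By Pinsker's inequality its $\mu^{w'}$-measure is at least $3/4$. Borell's
lemma now yields $\int e^{\la h,x-a_s\ra}d\mu^{w'}\le C$ for all $|h|\le c$, and so
\[
\Lambda(w'+h)\le\Lambda(w')+\la w',h\ra+C .
\]
Together with (\ref{upper}), this verifies (\ref{hyp}) with $E=1$ for the convex
function
\[
\Psi(x)=\max_{|h|\le c}\,[\Lambda(x+h)-\la x,h\ra].
\]
Hence $\Psi(t\xi)\le t^2/2+C$, which implies (ii) at $t$.

Finally, take a union bound over the at most $n^2$ values $t\ge1$ in the range with
$nt^2\in\mathbb N$. Part (i) extends to intermediate values by monotonicity. Part
(ii) extends to them, and to $t\le1$, because
$\Psi(t'\xi)\le\max\{\Psi(0),\Psi(t\xi)\}$ for $0\le t'\le t$.
\end{proof}

When the permitted error is at least a constant, the real Laplace transform
controls a log-concave density. The following lemma is proved in the appendix.

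\begin{lemma}\label{oned}
Let $t,E\ge1$. If $|\Lambda(u\xi)-u^2/2|\le E$ whenever $|u-t|\le9\sqrt E$, then
$\Delta^\xi(t)\le CE$.
\end{lemma}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $c_2n^{1/4}\le t\le c\sqrt{n/\log n}$, and let $E=C_1t^4/n$ with $C_1$ large, so
that $E\ge1$. If $c$ is small, then $9\sqrt E\le t/2$, and Proposition \ref{lap}(i)
verifies the assumption of Lemma \ref{oned}.
\end{proof}

\section{Exceptional directions}\label{S:exc}

We follow the scheme of \cite{S}: directions near a good direction are good, and by
L\'evy's inequality they fill most of the sphere. In \cite{S} the neighbourhood has
radius $c\epsilon/T^3$. We reach $c\epsilon/T$ by comparing the two marginals under
the tilted measure $\mu^{t\xi}$, which is controlled by Proposition \ref{lap}(ii). The
comparison rests on a planar lemma, proved in the appendix.

\begin{lemma}\label{plane}
Let $k$ be a log-concave function on $\RR^2$ with
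$c\,\mathbf 1_{\{|x|\le c\}}\le k(x)\le Ce^{-c|x|}$. If $l$ is an affine function on
$\RR$ whose two coefficients are at most $\delta$ in absolute value, then
\[
\left|\int k(l(x),x)\,dx-\int k(0,x)\,dx\right|\le C'\delta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{exc}]
Take the constant in the assumption $CT^4/n\le\epsilon\le1$ large. By Corollary
\ref{cor}, there is a set $\Theta$ with $\sigma(\Theta)\ge1/2$ on which Proposition
\ref{lap} holds and $\Delta^{\pm\xi}\le\epsilon/2$ on $[0,T+1]$. Fix $\xi\in\Theta$ and
$t\in[0,T]$, and let
\[
\xi'=\xi\cos\delta+e\sin\delta,\qquad e\in S^{n-1}\cap\xi^\perp,\quad
0\le\delta\le c\epsilon/T .
\]

By Proposition \ref{lap}, $|\Lambda(t\xi)-t^2/2|\le C$. Under $\mu^{t\xi}$, the variable
$Y_1=X^\xi-t$ has the log-concave density
\[
e^{t^2/2-\Lambda(t\xi)}\,\phi(x)\,\frac{f^\xi(t+x)}{\phi(t+x)} ,
\]
which lies between $c$ and $C$ on $[-1,1]$. So $Y_1$ has bounded mean, and variance
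between $c$ and $C$. By Proposition \ref{lap}(ii), the second moment of $X^e$ under
$\mu^{t\xi}$ is at most $C$. We can therefore write
\[
X^e=\beta_0+\beta_1Y_1+\beta_2Y_2,\qquad|\beta_i|\le C,
\]
where, under $\mu^{t\xi}$, $Y_2$ is centred, has variance $1$ and is uncorrelated
with $Y_1$.

The joint density $k$ of $(Y_1,Y_2)$ under $\mu^{t\xi}$ is log-concave, so these
moment bounds give $k(x)\le Ce^{-c|x|}$. Its integrals over the lines $x_1=\pm1$ are
at least $c$. Hence, for a small $c'$, the bounded convex set $\{k\ge c'\}$ meets each
of these lines in a segment of length at least $c'$. It thus contains a disc of
radius $c$ centred on the line $x_1=0$. After adding a bounded constant to $Y_2$, and
changing $\beta_0$ accordingly, $k$ satisfies the assumption of Lemma \ref{plane}.

Since $t\delta^2\le\delta$, we have $X^{\xi'}-t=\omega\,(Y_1-l(Y_2))$, where
$\omega=1+O(\delta)$ and $l$ is affine with coefficients $O(\delta)$. Under $\mu$, the
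density of $(Y_1,Y_2)$ is $Ze^{-tx_1}k(x)$, with
$Z=e^{\Lambda(t\xi)-t^2}\le C\phi(t)$. Thus
\[
f^{\xi'}(t)=\frac Z\omega\int e^{-tl(x)}k(l(x),x)\,dx,\qquad
f^\xi(t)=Z\int k(0,x)\,dx .
\]
As $T\delta$ is small and $k$ decays exponentially, deleting $e^{-tl(x)}$ changes the
first integral by $O(T\delta)$. By Lemma \ref{plane},
$|f^{\xi'}(t)-f^\xi(t)|\le CT\delta\,\phi(t)$. Integrating the density over the region
between the lines $x_1=0$ and $x_1=l(x_2)$, we also get
\[
|F^{\xi'}(t)-F^\xi(t)|\le C\delta\,\phi(t)\le CT\delta\,(1-\Phi(t)).
\]
Hence $\Delta^{\xi'}\le\epsilon$ on $[0,T]$ for every $\xi'$ within distance
$c\epsilon/T$ of $\Theta$. By L\'evy's inequality, the other directions have measure
at most $C\exp(-cn\epsilon^2/T^2)$.
\end{proof}

\section{Examples}\label{S:ex}

Both examples are even, isotropic and log-concave.

\subsection{The Euclidean ball}

Every marginal of the uniform measure on the ball of radius $\sqrt{n+2}$ has density
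\[
f(t)=\frac{\Gamma(\frac n2+1)}{\sqrt{\pi(n+2)}\,\Gamma(\frac{n+1}2)}
\left(1-\frac{t^2}{n+2}\right)_+^{(n-1)/2}.
\]
By the formul\ae{} of Stirling and Taylor,
\[
\log\frac{f(t)}{\phi(t)}=-\frac{t^4-6t^2+3}{4n}+O\Big(\frac{1+t^6}{n^2}\Big),
\qquad0\le t\le\frac{\sqrt n}2 .
\]
So the error in Theorem \ref{main} is attained both at $t=0$ and for all $t\ge3$ in
its range. In particular, Gaussian asymptotics breaks down when $t$ is of order
$n^{1/4}$.

\subsection{The product of exponential measures}

Let the coordinates of $X$ be independent, with density $2^{-1/2}e^{-\sqrt2|x|}$.
Suppose that $\|\xi\|_\infty\ge6/t$. Separating the largest coordinate of $\xi$ and
using symmetry, we get
\[
1-F^\xi(t)\ge\tfrac14\exp(-\sqrt2\,t/\|\xi\|_\infty)\ge\tfrac14e^{-t^2/4},
\qquad\text{so}\qquad\Delta^\xi(t)\ge t^2/4-\log4 .
\]
Most directions satisfy $\|\xi\|_\infty\ge\sqrt{(\log n)/n}$. For them (\ref{maineq})
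fails at $t=6\sqrt{n/\log n}$, where $t^4/n=o(t^2)$. Thus the range in Theorem
\ref{main} is optimal.

Moreover, $\sigma\{|\xi_1|\ge6/T\}\ge\exp(-Cn/T^2)$ for $12\le T\le\sqrt n$. Hence the
power $T^{-2}$ in Theorem \ref{exc} is optimal. Taking $T=c\sqrt{n/\log n}$, we see
also that the exceptional set in Theorem \ref{main} cannot decay faster than a power
of $n$.

\appendix

\section{Technical lemmata}\label{S:app}

\begin{proof}[Proof of Lemma \ref{stein}]
Let $\nu=e^{-V_\nu}dx$, and let $P_r$ be the semigroup generated by
$\mathcal L=\Delta-\la\nabla V_\nu,\nabla\ra$, acting coordinatewise. With
$r_0=C\log n$, put
\[
u=\int_0^{r_0}P_r(x-a)\,dr,\qquad\tau=\nabla u,\qquad\zeta=P_{r_0}(x-a).
\]
Then $-\mathcal Lu=x-a-\zeta$, and integration by parts gives the identity. Since
$V_\nu$ is convex, $P_r$ does not increase Lipschitz constants
\cite[Section 3.2]{BGL}. Applied to linear functions, this gives
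$\|\tau\|_\op\le r_0$. By the KLS inequality, $-\mathcal L$ has a spectral gap at least
$c$. The spectral theorem then gives $\int|\nabla u_i|^2d\nu\le C\VV_\nu x_i\le C$, and
$\int|\zeta|^2d\nu\le2ne^{-2cr_0}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{var}]
The point is that $\la X,X'\ra/\sqrt n$ is nearly Gaussian and nearly independent of
$|X|$ and $|X'|$. The first of these facts was derived from the KLS conjecture by
Jiang, Lee and Vempala \cite{JLV}. For $0\le\lambda\le\lambda_0=|z|^2/\sqrt n$, put
\[
\omega(x)=\chi(x)e^{z^2(|x|^2/n-1)/2},\quad
\Pi=\omega(X)\overline{\omega(X')}\,e^{\lambda\la X,X'\ra/\sqrt n},\quad
J(\lambda)=\EE\,\Pi .
\]
By (\ref{M}), replacing $\varsigma$ by $1$ inside the expectation in (\ref{second}) costs
$O(n^{-1/2})$. The same applies to
\[
\EE g(zW)=\varsigma_1^{-n/2}e^{z^2/2\varsigma_1}\,\EE\chi(X)e^{z^2U/2\varsigma_1},
\qquad\varsigma_1=1+z^2/n .
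\]
It follows that
\begin{equation}\label{vareq}
\EE|g(zW)|^2-|\EE g(zW)|^2
=e^{-(z^4+\bar z^4)/4n}\big[e^{-\lambda_0^2/2}J(\lambda_0)-J(0)\big]+O(n^{-1/2}).
\end{equation}

We have $|\Pi|\le M$. The gradient of $\Pi$ in $X$ is $\lambda\Pi X'/\sqrt n+\Pi_1$, where
$\Pi_1$ is a multiple of $X$ with $|\Pi_1|\le CM$. Fix $X'$, and apply Lemma \ref{stein}
to $\mu$, first with $S=\Pi X'/\sqrt n$ and then with $S=\Pi X/n$:
\begin{align*}
J'(\lambda)&=\frac\lambda n\,\EE\,\Pi\la X',\tau X'\ra
 +\frac1{\sqrt n}\,\EE\la X',\tau\Pi_1\ra+O(1/n),\\
\frac1n\,\EE\,\Pi|X|^2&=\frac1n\,\EE\,\Pi\tr\tau+O\Big(\frac{\log n}{\sqrt n}\Big),
\end{align*}
where $\tau=\tau(X)$. By the KLS inequality, $\la X',\tau X'\ra-\tr\tau$ and $|X|^2-n$
have $L^2$ norms at most $C\sqrt n$. By isotropy of $X'$, the $L^2$ norm of
$\la X',\tau X/|X|\ra$ is at most $C\log n$. The Cauchy--Schwarz inequality now gives
\[
J'(\lambda)=\lambda J(\lambda)+O(n^{-1/2}\log n).
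\]
Integrating, we find that the bracket in (\ref{vareq}) is $O(n^{-1/2}\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mart}]
(a) Let $\ell=2sy+3200\,sx\log n$. If $|N_r|^2$ reaches $\ell$ by time $r_*$, then the
martingale $|N_r|^2-\int_0^r\|\Sigma\|_\HS^2$ reaches $\ell/2$ while its quadratic
variation is at most $4sx\ell$. This has probability at most
$\exp(-\ell/32sx)\le n^{-100}$.

(b) The second derivative of $N\mapsto\tr e^N$ in a direction $H$ is at most
$\tr(e^NH^2)$. So $e^{-C\lambda^2r}\tr e^{\lambda N_r}$ is a supermartingale up to time
$r_*$, for every $\lambda>0$. The probability of failure is thus at most
$\inf_\lambda ne^{C\lambda^2s-\lambda}=ne^{-1/4Cs}$. This is at most $n^{-100}$ for
$s\le c/\log n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oned}]
Let $d=\sqrt E$. The log-concave function $k(x)=f^\xi(t+x)e^{tx+t^2/2}$ satisfies
\[
\left|\log\int k(x)e^{ux}dx-\frac{u^2}2\right|\le E,\qquad|u|\le9d .
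\]
In particular $\int ke^{5dx}\ge e^{11.5E}$, whereas
\[
\int_{x>9d}ke^{5dx}\le e^{-36E}\int ke^{9dx}\le e^{5.5E},\qquad
\int_{x<d}ke^{5dx}\le e^{4E}\int ke^{dx}\le e^{5.5E}.
\]
So $k\ge e^{-CE}$ at some point of $[d,9d]$, and likewise of $[-9d,-d]$. By
log-concavity, $k\ge e^{-CE}$ on $[-1,1]$. For any $x_0$ it follows that
$k\ge(k(x_0)e^{-CE})^{1/2}$ on the interval $(x_0+[-1,1])/2$. Since $\int k\le e^E$, we
get $\sup k\le e^{C'E}$. It remains to note that
\[
f^\xi(t)=e^{-t^2/2}k(0),\qquad1-F^\xi(t)=e^{-t^2/2}\int_0^\infty k(x)e^{-tx}dx ,
\]
and that $1-\Phi(t)$ is of order $e^{-t^2/2}/t$ for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{plane}]
We may assume that $\delta$ is small. Let $l_1,l_2$ be the functions $l$ and $0$, in
either order. Put $\lambda(x)=C_1\delta(1+|x|)$ with $C_1$ large. On the interval
$\{\lambda\le1/4\}$ consider the map $x'=(1-\lambda(x))x$; its derivative is at least
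$1-2\lambda$. We have
\[
(l_2(x'),x')=(1-\lambda)\,(l_1(x),x)+\lambda\,(y,0),\qquad|y|\le2/C_1 .
\]
By log-concavity and the bounds on $k$,
\[
k(l_2(x'),x')\ge k(l_1(x),x)^{1-\lambda}c^\lambda\ge e^{-C\lambda}k(l_1(x),x).
\]
Changing variables and using the exponential decay of $k$, we obtain
\[
\int k(l_2(x'),x')\,dx'\ge\int_{\{\lambda\le1/4\}}(1-C\lambda)\,k(l_1(x),x)\,dx
\ge\int k(l_1(x),x)\,dx-C'\delta . \qedhere
\]
\end{proof}

\end{document}
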